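\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rotation modulo a prime]{Rotation modulo a prime and the de la Harpe--Jones subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complex Hadamard matrix gives a hyperfinite subfactor, but the principal graph of this subfactor is rarely known. Among the oldest examples are the circulant matrices of prime order studied by de la Harpe--Jones and Munemasa--Watatani. We show that their principal graphs are $A_\infty$ for every prime $p\geq 7$. More generally, we determine the standard invariant for all matrices built in the same way from conference graphs and Hadamard designs. Modulo a suitable prime the connection becomes that of the Potts model, and this is enough to read off the rotational eigenvalues.
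\end{abstract}

\maketitle

\section{Introduction}

A complex Hadamard matrix of order $d$ is a $d$-by-$d$ matrix with orthogonal rows whose entries have absolute value $1$. Such a matrix is a connection on a star-shaped graph, and so it gives an irreducible hyperfinite subfactor of index $d$, called a spin model subfactor. The Fourier matrix of a finite abelian group gives the crossed product by that group. Popa \cite{Pop83} asked whether the Fourier matrix is the only example of prime order, up to permuting and rescaling rows and columns. This is true through order $5$ \cite{Haa97}, but de la Harpe--Jones \cite{HJ90} and Munemasa--Watatani \cite{MW92} gave circulant counterexamples for all larger primes. The same matrices were found by Bj\"orck \cite{Bjo90}. As far as I know, the principal graphs of the resulting subfactors have never been determined. The $n$th relative commutant is the solution space of a linear system in $d^n$ unknowns, so direct calculation reaches only the first few depths \cite[\S 2.11]{Jon99}, \cite{Nic10}.

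The best results on spin model subfactors without intermediate subfactors are very recent. Bisch and Nicoara \cite{BN26a} found the principal graphs for all real Hadamard matrices of order $4$ modulo $8$, and they used the same strategy for Petrescu's matrices of order $7$ \cite{BN26b}. Their argument for real matrices starts from a parity property of matrices with entries $\pm1$. The entries of the circulant matrices above are not even algebraic integers. In this paper we find their principal graphs by an argument resembling Snyder's approach to triple point obstructions \cite{Sny13}, which builds on \cite{IJMS12}. Snyder uses a $1$-valent vertex to solve for the connection, reads off a rotational eigenvalue from the answer, and compares it with the fact that rotation has finite order. We cannot solve for the relevant entries of our connections over $\CC$ in any useful way, but we can do so modulo a prime. The resulting formula holds at every depth at once, and it still pins down the eigenvalue, because roots of unity of order coprime to that prime stay distinct after reduction.

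We need some notation to state the results. Write $I$ for the identity matrix and $J$ for the all-ones matrix. Call $H$ \emph{Temperley-Lieb} if the standard invariant of its subfactor is the Temperley-Lieb planar algebra. For $d>4$ this means that both principal graphs are $A_\infty$. The two families that we study are the following.

\begin{enumerate}
\item[(HJ)] Let $C$ be a symmetric matrix of order $d\geq5$, with zero diagonal and all other entries $\pm1$, such that $CJ=0$ and $C^2=dI-J$. (Equivalently, $C$ comes from a conference graph.) Let $s=\pm\sqrt d$ and set
$$H_{xy}=z^{C_{xy}},\qquad z+z^{-1}=\frac{2}{1+s}.$$
\item[(MW)] Let $A$ be the incidence matrix of a symmetric design with parameters $(4m-1,2m-1,m-1)$, so that $d=4m-1$, and set
$$H_{xy}=z^{A_{xy}},\qquad z+z^{-1}=-2+\frac1m.$$
\end{enumerate}
In both cases $H$ is a complex Hadamard matrix (see also \cite{CG10}). If $\chi$ is the quadratic character of $\FF_d$, then $C_{xy}=\chi(x-y)$ gives an example of (HJ) when $d\equiv1\pmod 4$. When $d\equiv3\pmod4$, the pairs with $\chi(x-y)=1$ give an example of (MW). For $d$ prime these are the circulant matrices of \cite{HJ90,MW92,Bjo90}.

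\begin{thm}\cite[Thm 1.1]{BN26a}\label{real}
A real Hadamard matrix of order $d>4$ with $d\equiv 4\pmod 8$ is Temperley-Lieb.
\end{thm}

Our main result settles both families.

\begin{thm}\label{mainresult}
Every matrix of type \emph{(HJ)} or \emph{(MW)} is Temperley-Lieb, except when $d=3$, when $d=5$, and when $d=9$ and $s=-3$. The exceptions are equivalent to the Fourier matrices of $\ZZ/3$, $\ZZ/5$, and $\ZZ/3\times\ZZ/3$. In particular, the de la Harpe--Jones and Munemasa--Watatani subfactors have principal graph $A_\infty$ at every prime index $p\geq7$.
\end{thm}

Both theorems follow from a single criterion. Let $\cO$ be a valuation ring of $\CC$ with maximal ideal $\fm$, and from now on write $\equiv$ for congruence modulo $\fm$ unless another modulus is given. Every prime of a number field extends to such a ring. Index the rows and columns of $H$ by the same set $X$.

\begin{thm}\label{criterion}
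Let $H$ be a complex Hadamard matrix of order $d>4$ with entries in $\cO$. Then $H$ is Temperley-Lieb if either of the following holds.
\begin{enumerate}
\item[(a)] $d\notin\fm$, and $H\equiv J+(t-1)I$ for some unit $t\in\cO$.
\item[(b)] $d\in\fm$, and every entry of $H$ lies in $1+\sqrt d\,\cO$.
\end{enumerate}
\end{thm}

The matrix $J+(t-1)I$ is the Boltzmann weight of the Potts model. Over $\CC$ it is Hadamard only for $d\leq4$, but there is no such restriction in positive characteristic. Case (b) is the degenerate case $t=1$. Taking a prime over $2$ in (b) recovers Theorem \ref{real}, and the same case gives two more classes for free.

\begin{cor}\label{butson}
A complex Hadamard matrix of order $d>4$ is Temperley-Lieb if its entries are fourth roots of unity and $d\equiv2\pmod4$, or if its entries are cube roots of unity and $9\nmid d$.
\end{cor}

The passage from rotational eigenvalues to the principal graph (Lemmas \ref{trace} and \ref{finish}) is due to Bisch and Nicoara, and the expansion used to prove Proposition \ref{eigenformula} refines their calculation modulo $2$. What is new here is the formula for the eigenvalue at an arbitrary prime, the two conditions under which it holds, and the fact that (HJ) and (MW) satisfy these conditions.

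\section{Background}

We recall how the planar algebra and its rotation are obtained from the connection. We assume some familiarity with planar algebras \cite{Jon99} and with their annular structure \cite{Jon01}. Throughout, $H$ is a complex Hadamard matrix of order $d>4$.

For $a,c\in X$, let $Q_{ac}\in M_d(\CC)$ be the orthogonal projection onto the vector $(H_{cy}/H_{ay})_{y\in X}$. Since the rows of $H$ are orthogonal, every row and every column of the array $(Q_{ac})$ consists of projections adding up to $1$. Let $\tau$ be the normalized trace on $M_d(\CC)$, and define the \emph{profile} of $H$ by
$$S(a,a';c,c')=\sum_{y\in X}\frac{H_{ay}H_{c'y}}{H_{a'y}H_{cy}}.$$
Subscripts of words in $X^n$ are read cyclically. Let $T_n$ be the operator on functions $X^n\to\CC$ whose matrix is
\begin{equation}\label{transfer}
T_n(a,c)=\tau(Q_{a_1c_1}\cdots Q_{a_nc_n})=\frac1d\prod_{j=1}^n\frac{S(a_j,a_{j+1};c_j,c_{j+1})}{d}.
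\end{equation}
This operator is a contraction, because it is the partial trace of the unitary with block entries $Q_{a_1c_1}\cdots Q_{a_nc_n}$. For the same reason, $T_nf=f$ exactly when that unitary fixes $f\otimes\xi$ for all $\xi\in\CC^d$. Expanding the sums in \eqref{transfer} exhibits $T_n$ as a Gram matrix, so it is also positive.

\begin{prop}\label{flat}
The standard invariant of the subfactor of $H$ is the planar subalgebra of the spin planar algebra with $n$-box space
$$P_n=\{f:X^n\to\CC \mid T_nf=f\}.$$
Rotation acts by $(\rho f)(a_1,\ldots,a_n)=f(a_2,\ldots,a_n,a_1)$. For $n\geq2$, an $n$-box $f$ is killed by all caps exactly when it vanishes on words with $a_j=a_{j+1}$ for some $j$, and its sum over any one coordinate is zero.
\end{prop}
\begin{proof}
This is Jones's description of the flat elements \cite[\S 2.11]{Jon99}. It is restated in terms of the projections $Q_{ac}$ in \cite{BBS09}, and the operators $T_n$ appear in \cite{Ban14}. See \cite[\S 2]{BN26a} for the statement in this form when $H$ is real.
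\end{proof}

\begin{rem}
Other conventions replace $H$ by its transpose or its complex conjugate. This makes no difference here, since the hypotheses of Theorem \ref{criterion} are preserved by both operations. (The conjugate of $H$ is its entrywise inverse.)
\end{rem}

Let $W_n\subset P_n$ be the space of low weight vectors, meaning those killed by all caps. It is preserved by $\rho$, and $\rho^n=1$. Since $T_1=J/d$, the subfactor is irreducible and $W_1=0$. The next two lemmas are from \cite[\S\S 4--6]{BN26a}, where $H$ is real. We include proofs to make clear that this assumption is not needed.

\begin{lem}\label{trace}
For $n\geq3$ we have $|\Tr(\rho|_{W_n})|\leq d+2$.
\end{lem}
\begin{proof}
Fix $r\geq1$ and let
$$V_{ac}=\sum_{b_1,\ldots,b_{r-1}}Q_{ab_1}\otimes Q_{b_1b_2}\otimes\cdots\otimes Q_{b_{r-1}c}.$$
Every row and column of $V=(V_{ac})$ again consists of projections adding up to $1$, so $V$ is unitary. By \eqref{transfer} we have $T_n^r(a,c)=\tau^{\otimes r}(V_{a_1c_1}\cdots V_{a_nc_n})$. Therefore
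$$\Tr(T_n^r\rho^{-1})=\sum_{a\in X^n}\tau^{\otimes r}(V_{a_1a_2}V_{a_2a_3}\cdots V_{a_na_1})=(\Tr\otimes\tau^{\otimes r})(V^n),$$
which has absolute value at most $d$. As $r\to\infty$, the operators $T_n^r$ converge to the orthogonal projection onto $P_n$. Hence $|\Tr(\rho|_{P_n})|\leq d$.

Since $d>4$, Jones's annular decomposition \cite{Jon01} writes $P_n$ as the direct sum of Temperley-Lieb, $W_n$, and the annular consequences of rotational eigenvectors in $W_k$ for $2\leq k<n$. The consequences of one such eigenvector have a basis of annular diagrams with $2k$ through strings, and $\rho$ permutes this basis up to scalars. Each of these diagrams has a cup joining two adjacent boundary points. If the diagram were fixed by $\rho$, then the rotations of this cup would use up all $2n$ boundary points, leaving none for the through strings. So these summands contribute nothing to the trace. The same argument shows that $\rho$ fixes exactly two Temperley-Lieb diagrams. Thus $\Tr(\rho|_{P_n})=2+\Tr(\rho|_{W_n})$.
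\end{proof}

\begin{lem}\label{finish}
If $\rho$ is the identity on $W_n$ for infinitely many $n$, then $H$ is Temperley-Lieb.
\end{lem}
\begin{proof}
By Lemma \ref{trace}, $\dim W_n\leq d+2$ for infinitely many $n$. Let $\Gamma$ be the principal graph, and let $\mu$ be the probability measure on $[0,\infty)$ whose moments are the numbers $\dim P_n$. The largest point in its support is $\|\Gamma\|^2$. Jones's formula for the annular multiplicities \cite[\S 6]{Jon01} says that
$$\dim W_n=\int p_n\,d\mu\qquad(n\geq2),$$
where $p_n$ is the polynomial with $p_n(2+y+y^{-1})=y^n+y^{-n}$. We have $p_n\geq-2$ on $[0,\infty)$, and $p_n(x)\to\infty$ for each $x>4$. By Fatou's lemma, $\mu$ is supported in $[0,4]$, and so $\|\Gamma\|\leq2$.

The graph $\Gamma$ is infinite, since otherwise $d=\|\Gamma\|^2\leq4$. Its root is $1$-valent by irreducibility. So $\Gamma$ is $A_\infty$ or $D_\infty$, rooted at a leaf. For $D_\infty$ the dimensions of $P_1,P_2,P_3$ would be $1,3,10$. As $p_3=x^3-6x^2+9x-2$, this would give $\dim W_3=-1$. Hence $\Gamma=A_\infty$. The box spaces of both shadings then have the Catalan dimensions, so they are Temperley-Lieb.
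\end{proof}

\section{Proof of Theorem \ref{criterion}}

The plan is to solve for the profile modulo $\fm$, and then to apply $T_n$ to a rotational eigenvector. The outcome is a congruence relating the index to the rotational eigenvalue. In case (b) we put $t=1$. In both cases the entries of $H$ are units of $\cO$.

\begin{lem}\label{profile}
Under the hypotheses of Theorem \ref{criterion} we have $d\equiv2-t-t^{-1}$. Furthermore, if $a\neq a'$ and $c\neq c'$, then $S(a,a';c,c')/d$ lies in $\cO$ and
$$\frac{S(a,a';c,c')}{d}\equiv-1+\delta_{ac}+\delta_{a'c'}-t\,\delta_{ac'}-t^{-1}\delta_{a'c}.$$
\end{lem}
\begin{proof}
Suppose that (a) holds. Let $\alpha=t-1$ and $\beta=t^{-1}-1$, so that $H_{ay}\equiv1+\alpha\delta_{ay}$ and $H_{ay}^{-1}\equiv1+\beta\delta_{ay}$. Orthogonality of two distinct rows gives $d+\alpha+\beta\equiv0$, which is the first claim. Since $\alpha\beta=-(\alpha+\beta)$ and $\alpha=-t\beta$, it follows that
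$$\alpha\beta\equiv d,\qquad\alpha^2\equiv-td,\qquad\beta^2\equiv-t^{-1}d.$$
Now expand
$$S(a,a';c,c')\equiv\sum_y(1+\alpha\delta_{ay})(1+\beta\delta_{a'y})(1+\beta\delta_{cy})(1+\alpha\delta_{c'y}).$$
Any term containing $\delta_{ay}\delta_{a'y}$ or $\delta_{cy}\delta_{c'y}$ is zero, and this includes all terms with three or more deltas. What remains is
$$d+2(\alpha+\beta)+\alpha\beta(\delta_{ac}+\delta_{a'c'})+\alpha^2\delta_{ac'}+\beta^2\delta_{a'c}.$$
Dividing by the unit $d$ gives the second claim.

Suppose instead that (b) holds. The first claim is then the assumption $d\in\fm$. Let
$$u_y=\frac{H_{ay}}{H_{a'y}}-1,\qquad w_y=\frac{H_{c'y}}{H_{cy}}-1.$$
By orthogonality $\sum_yu_y=\sum_yw_y=-d$, and therefore
$$S(a,a';c,c')=\sum_y(1+u_y)(1+w_y)=-d+\sum_yu_yw_y.$$
We can factor
$$u_yw_y=\frac{H_{c'y}}{H_{a'y}}\,(H_{ay}-H_{a'y})\,(H_{cy}^{-1}-H_{c'y}^{-1}).$$
The first factor is congruent to $1$, and each of the other two lies in $\sqrt d\,\cO$. So $u_yw_y/d\in\cO$, and using orthogonality once more we get
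\begin{align*}
\frac1d\sum_yu_yw_y&\equiv\frac1d\sum_y(H_{ay}-H_{a'y})(H_{cy}^{-1}-H_{c'y}^{-1})\\
&=\delta_{ac}-\delta_{ac'}-\delta_{a'c}+\delta_{a'c'}.\qedhere
\end{align*}
\end{proof}

With the profile in hand we can read off the rotational eigenvalues.

\begin{prop}\label{eigenformula}
Under the hypotheses of Theorem \ref{criterion}, let $n\geq3$ and let $\lambda$ be an eigenvalue of $\rho$ on $W_n$. Then
$$(-t)^{-n}\lambda+(-t)^{n}\lambda^{-1}+2\equiv d.$$
\end{prop}
\begin{proof}
Choose a nonzero $f\in W_n$ with $\rho f=\lambda f$. After dividing by a value of least valuation, we may assume that $f$ takes values in $\cO$ and that $f(a)=1$ for some word $a$. Cyclically adjacent letters are distinct in every word in the support of $f$, and in particular in $a$. So Lemma \ref{profile} applies to every term of $T_nf=f$ at $a$ which involves a nonzero value of $f$. By \eqref{transfer},
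$$d\equiv\sum_{c\in X^n}f(c)\prod_{j=1}^n\left(-1+\delta_{a_jc_j}-t^{-1}\delta_{a_{j+1}c_j}+\delta_{a_{j+1}c_{j+1}}-t\,\delta_{a_jc_{j+1}}\right).$$

Expand the product by choosing one summand from each factor. If some coordinate $c_k$ occurs in none of the chosen summands, then summing over $c_k$ gives zero, because $f$ is a low weight vector. Each summand involves at most one coordinate of $c$, and there are $n$ factors and $n$ coordinates. So in a surviving term every factor supplies a delta, and different factors involve different coordinates. If the $j$th factor involves $c_{j+1}$, then the next one must involve $c_{j+2}$. Hence either the $j$th factor involves $c_j$ for all $j$, or it involves $c_{j+1}$ for all $j$.

In the first case, the $j$th factor sets $c_j=a_j$ with weight $1$, or sets $c_j=a_{j+1}$ with weight $-t^{-1}$. If both choices occur, then somewhere around the cycle the second is followed by the first. There $c_j=a_{j+1}=c_{j+1}$, so $f(c)=0$. The two constant choices contribute
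$$f(a)+(-t)^{-n}f(a_2,\ldots,a_n,a_1)=1+(-t)^{-n}\lambda.$$

In the second case, the $j$th factor sets $c_{j+1}=a_{j+1}$ with weight $1$, or sets $c_{j+1}=a_j$ with weight $-t$. If both choices occur, then somewhere the first is followed by the second. There $c_{j+1}=a_{j+1}=c_{j+2}$, so again $f(c)=0$. The two constant choices contribute
$$f(a)+(-t)^nf(a_n,a_1,\ldots,a_{n-1})=1+(-t)^n\lambda^{-1}.$$
Adding the two contributions gives the congruence.
\end{proof}

It remains to use the fact that $\lambda^n=1$. Put $\nu=(-t)^{-n}\lambda$. Together, Lemma \ref{profile} and Proposition \ref{eigenformula} say that $\nu+\nu^{-1}\equiv-t-t^{-1}$, or equivalently that $(\nu+t)(\nu+t^{-1})\equiv0$. Since $\cO/\fm$ is a field,
\begin{equation}\label{lambda}
\lambda\equiv(-t)^{n+1}\qquad\text{or}\qquad\lambda\equiv(-t)^{n-1}.
\end{equation}

If $-t$ has infinite multiplicative order in $\cO/\fm$, then no root of unity satisfies \eqref{lambda}, so $W_n=0$ for all $n\geq3$. Otherwise let $e$ be its order, and let $n$ be any odd prime which does not divide $e$ and is not the characteristic of $\cO/\fm$. Then $\lambda^e\equiv1$ and $\lambda^n=1$, so $\lambda\equiv1$. The product of $1-\zeta$ over the nontrivial $n$th roots of unity is $n$, which is a unit, so none of these roots is congruent to $1$. Thus $\lambda=1$. As $\rho$ has finite order, it is the identity on $W_n$.

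Either way $\rho$ is the identity on $W_n$ for infinitely many $n$, and Lemma \ref{finish} completes the proof.

\section{Proof of Theorem \ref{mainresult}}

All that is left is to find the right prime for each matrix. We use two standard facts. Any algebraic integer which is not a unit lies in the maximal ideal of some valuation ring of $\CC$. Valuation rings are integrally closed, so that $z+z^{-1}\in\cO$ makes $z$ a unit, and $x^2\in d\cO$ implies $x\in\sqrt d\,\cO$.

Suppose that $H$ is of type (MW) with $m\geq2$, so that $d\geq7$. Choose $\cO$ with $d\in\fm$. Since $4m-d=1$, the integer $m$ is a unit, and hence so is $z$. We have
$$(z-1)^2=z\,(z+z^{-1}-2)=-\frac{zd}{m},$$
so $z\in1+\sqrt d\,\cO$. Every entry of $H$ is $1$ or $z$, and case (b) of Theorem \ref{criterion} applies.

Now suppose that $H$ is of type (HJ). Here $d$ is odd, because the rows of $C$ sum to zero. The prime that we want is one dividing the algebraic integer $s+2$. If $d$ is not a square, then $s+2$ has norm $4-d$, so it is a unit only when $d=5$. If $d$ is a square, then $s$ is an integer with $|s|\geq3$, so $s+2$ is a unit only when $s=-3$. Outside of these cases choose $\cO$ with $s+2\in\fm$. Then $1+s\equiv-1$ is a unit, so $z$ is a unit, and
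$$(z+1)^2=z\,(z+z^{-1}+2)=\frac{2z(s+2)}{s+1}\equiv0.$$
Thus $z\equiv z^{-1}\equiv-1$, which says that $-H\equiv J-2I$. Moreover $d=s^2\equiv4$. If $d$ were in $\fm$, then so would be the coprime integers $4$ and $d$, which is impossible. So case (a) of Theorem \ref{criterion} applies to $-H$ with $t=-1$. The matrices $H$ and $-H$ give the same subfactor.

Finally we identify the exceptions. When $d=3$, the matrix $A$ is a permutation matrix, $z$ is a primitive cube root of unity,and after permuting columns $A_{xy}\equiv1-(x-y)^2\pmod3$. When $d=5$, the conference graph is the pentagon, $z$ is a primitive fifth root of unity, and $C_{xy}\equiv(x-y)^2\pmod5$. When $d=9$ and $s=-3$, the only conference graph is the Paley graph on $\FF_9$, the number $z$ is a primitive cube root of unity, and $C_{xy}$ is congruent modulo $3$ to the norm of $x-y$. In each case $H_{xy}$ is a constant multiple of $z^{g(x-y)}$ for a nondegenerate quadratic form $g$. Rescaling rows and columns leaves the associated bicharacter, which is a Fourier matrix. This proves the theorem.

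\begin{proof}[Proof of Corollary \ref{butson}]
Suppose that the entries are fourth roots of unity and $d\equiv2\pmod4$. At a prime over $2$, the numbers $1-i$ and $\sqrt d$ have the same valuation, and every entry is congruent to $1$ modulo $1-i$. Suppose instead that the entries are cube roots of unity. Orthogonality forces $3\mid d$. If $9\nmid d$, then at a prime over $3$ the numbers $1-e^{2\pi i/3}$ and $\sqrt d$ have the same valuation. In both situations case (b) of Theorem \ref{criterion} applies.
\end{proof}

\begin{rem}
One might hope to weaken (b) to the condition $H\equiv J$. The Fourier matrix of $\ZZ/p$ satisfies this weaker condition at a prime over $p$, and for $p\geq5$ it has index greater than $4$ and finite depth. So the modulus $\sqrt d$ matters. In particular, our method does not decide the real Hadamard matrices of order divisible by $8$, among them the Paley matrices of order $q+1$ with $q\equiv7\pmod8$.
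\end{rem}

\begin{thebibliography}{IJMS12}

\bibitem[Ban14]{Ban14}
T.~Banica.
\newblock Truncation and duality results for Hopf image algebras.
\newblock {\em Bull. Pol. Acad. Sci. Math.}, 62, 2014.

\bibitem[BBS09]{BBS09}
T.~Banica, J.~Bichon, and J.-M. Schlenker.
\newblock Representations of quantum permutation algebras.
\newblock {\em J. Funct. Anal.}, 257:2864--2910, 2009.

\bibitem[Bj\"o90]{Bjo90}
G.~Bj\"orck.
\newblock Functions of modulus $1$ on $Z_n$ whose Fourier transforms have constant modulus, and ``cyclic $n$-roots''.
\newblock In {\em Recent Advances in Fourier Analysis and its Applications}, pages 131--140. Kluwer, 1990.

\bibitem[BN26a]{BN26a}
D.~Bisch and R.~Nicoara.
\newblock Subfactor symmetries of real Hadamard matrices, 2026.
\newblock arXiv:2611.25616.

\bibitem[BN26b]{BN26b}
D.~Bisch and R.~Nicoara.
\newblock Invariants of subfactors associated to Petrescu's Hadamard matrices of order 7, 2026.
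\newblock arXiv:2611.25638.

\bibitem[CG10]{CG10}
A.~Chan and C.~Godsil.
\newblock Type-II matrices and combinatorial structures.
\newblock {\em Combinatorica}, 30:1--24, 2010.

\bibitem[Haa97]{Haa97}
U.~Haagerup.
\newblock Orthogonal maximal abelian $*$-subalgebras of the $n\times n$ matrices and cyclic $n$-roots.
\newblock In {\em Operator Algebras and Quantum Field Theory (Rome, 1996)}, pages 296--322. International Press, 1997.

\bibitem[HJ90]{HJ90}
P.~de~la Harpe and V.~F.~R. Jones.
\newblock Paires de sous-alg\`ebres semi-simples et graphes fortement r\'eguliers.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 311:147--150, 1990.

\bibitem[IJMS12]{IJMS12}
M.~Izumi, V.~F.~R. Jones, S.~Morrison, and N.~Snyder.
\newblock Subfactors of index less than 5, part 3: quadruple points.
\newblock {\em Comm. Math. Phys.}, 316:531--554, 2012.

\bibitem[Jon99]{Jon99}
V.~F.~R. Jones.
\newblock Planar algebras, I, 1999.
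\newblock arXiv:math/9909027.

\bibitem[Jon01]{Jon01}
V.~F.~R. Jones.
\newblock The annular structure of subfactors.
\newblock In {\em Essays on Geometry and Related Topics}, volume 38 of {\em Monogr. Enseign. Math.}, pages 401--463, 2001.

\bibitem[MW92]{MW92}
A.~Munemasa and Y.~Watatani.
\newblock Paires orthogonales de sous-alg\`ebres involutives.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 314:329--331, 1992.

\bibitem[Nic10]{Nic10}
R.~Nicoara.
\newblock Subfactors and Hadamard matrices.
\newblock {\em J. Operator Theory}, 64:453--468, 2010.

\bibitem[Pop83]{Pop83}
S.~Popa.
\newblock Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras.
\newblock {\em J. Operator Theory}, 9:253--268, 1983.

\bibitem[Sny13]{Sny13}
N.~Snyder.
\newblock A rotational approach to triple point obstructions.
\newblock {\em Anal. PDE}, 6:1923--1928, 2013.

\end{thebibliography}

\end{document}
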